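\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathcal{T}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}
\title{A short proof of symmetry breaking in quasi-1D jellium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jellium in an infinite tube breaks the translation symmetry along the tube's axis, whatever the temperature and the size of the cross-section. This was proven by Aizenman, Jansen and Jung (2010), who also showed that a measurable phase of the configuration distinguishes the limiting states. We give a short, elementary proof of their full theorem under the original hypotheses. The particles are labelled by rank, so that each has its own lattice site. Returning a single particle to its lattice cell shows that the displacements have uniformly Gaussian tails. Sliding a block of particles between two gaps shows that the displacements average to zero. The phase is then read off from the position of the lattice.
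\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the classical jellium, or one-component plasma, in a tube $\R\times\D$ with compact cross-section. Equal point charges move in a uniform neutralizing background, and the boundary conditions keep the electric field inside the tube. Aizenman, Jansen and Jung \cite{AJJ} proved that the infinite-volume states of this system remember the position of the end walls modulo $\lambda$, the length of tube whose background neutralizes one particle. In particular these states are not translation invariant. Our purpose is to give a simpler proof of that theorem.

On the line, periodic states were found by Kunz \cite{K} and by Brascamp and Lieb \cite{BL}. Aizenman and Martin \cite{AM} derived symmetry breaking at all temperatures from the fractional part of the electric field, and Aizenman, Goldstein and Lebowitz \cite{AGL} traced it to the boundedness of charge fluctuations. On the two-dimensional cylinder, the results preceding \cite{AJJ} concern special temperatures: the solvable case \cite{CFS}, and the even couplings related to Laughlin's wave function \cite{SWK,JLS}. Later work treats the quantum jellium on the line \cite{JJ} and clustering on thin cylinders \cite{SW}. For general temperatures and cross-sections we know of no proof other than the original one.

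The difficulty in a tube is that the potential has a short-range part, which depends on the transverse coordinates, is singular, and takes both signs. In \cite{AJJ} a large charge imbalance is removed by rearranging all the particles between two level crossings of the imbalance. The interaction of that segment with its exterior is then controlled by a second many-particle rearrangement, which regularizes the exterior.

Here both rearrangements are replaced by the motion of one particle. Let $\xi_j$ be the displacement of the $j$th particle from the $j$th lattice site. Returning this particle to its own cell gains an energy \emph{quadratic} in $\xi_j$. The short-range cost is only \emph{linear} in the nearby displacements, because only one particle has moved. Consequently the largest Gaussian moment $M$ of the displacements obeys $M^2\le CM$, and so is bounded uniformly in the volume. The labels also shorten the rest of the argument. Limits are taken in a product space, in place of a Skorokhod space. The second estimate uses a rigid translation, which has no Jacobian and needs no regularization of the exterior.

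Several ingredients are borrowed. The quadratic form of the one-dimensional energy is due to Baxter \cite{B}, and is the starting point of \cite{K,BL,JJ}. From \cite{AJJ} we take the plan of proving a tightness bound and a bound on averages, the use of Jensen's inequality over the cross-section, and the ideas of moving particles towards their equilibrium cells and of shifting a long block. Our phase is that of \cite{AM,AGL,AJJ}, written in different variables. Local estimates for Coulomb gases through averaged moves of a few particles were developed by Thoma \cite{T}. Deriving uniform moments from a one-site exponential bound is an established alternative to Ruelle's superstability method; see \cite{BHK,KPR}. What we add is the observation that a one-particle move, indexed by rank, gives a closed inequality for jellium. No result of these papers is used in the proofs.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:results} states the theorem together with the two bounds behind it. After some elementary observations in Section~\ref{sec:basic}, the theorem is deduced from the bounds in Section~\ref{sec:cond}. The bounds are proven in Sections~\ref{sec:tight} and~\ref{sec:avg}, and Section~\ref{sec:disc} collects some comments.

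\section{Coulomb systems in a tube}\label{sec:model}

\subsection{The potential}

Let $\T=\R\times\D$, where $\D$ is a compact Euclidean domain of volume $W$, possibly with periodic identifications. Write $z=(x,y)$ for its points. The Coulomb potential with Neumann or periodic boundary conditions is a symmetric function of the form
\be
V(z,z')=-\frac{|x-x'|}{2W}+V_2(y,y';|x-x'|).
\ee
We use only the following properties, all of which are among the standing assumptions of \cite[Section 2.1]{AJJ}. For some decreasing $g:[0,\infty)\to(0,\infty)$ with $\int_0^\infty s\,g(s)\,ds<\infty$:
\begin{enumerate}
\item $\int_\D V_2(y,y';s)\,dy=0$ for all $y'$ and $s$;
\item $V_2(y,y';s)\ge -g(s)$;
\item for each $\eps>0$ there is $c(\eps)<\infty$ such that $V_2(y,y';s)\le c(\eps)g(s)$ when $s\ge\eps$.
\end{enumerate}

\subsection{Jellium as a perturbed lattice}

Let the particles have charge $-q$ and the background have charge density $q\rho$, and set $\lambda=(\rho W)^{-1}$. For positive integers $n_1,n_2$ and $\theta\in[0,1)$, put
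\be
L_1=(-n_1-\theta)\lambda,\qquad L_2=(n_2-\theta)\lambda .
\ee
The neutral system in $[L_1,L_2]\times\D$ has $N=n_1+n_2$ particles. We label them from left to right by $J=\{-n_1,\dots,n_2-1\}$. Thus the configuration space $\Omega_N$ consists of the $N$-tuples $\omega=(z_j)_{j\in J}$ in this region with strictly increasing $x_j$. The Gibbs measure $\mu^\theta_{n_1,n_2}$ has density proportional to $e^{-\beta U}$ on $\Omega_N$, where
\be
U(\omega)=q^2\sum_{j<k}V(z_j,z_k)+\frac{q^2\rho}{2}\sum_j(x_j-\bar L)^2,\qquad \bar L=\frac{L_1+L_2}{2}.
\ee

Define the \emph{lattice sites} $a_j=(j+\frac12-\theta)\lambda$. The coefficient of $x_j$ in $\sum_{j<k}(x_k-x_j)$ is $2j+1+n_1-n_2=2(a_j-\bar L)/\lambda$. Completing the square therefore gives Baxter's formula, with the short-range part added:
\be
U(\omega)=\frac{q^2\rho}{2}\sum_j(x_j-a_j)^2+q^2\sum_{j<k}V_2(y_j,y_k;|x_j-x_k|)+\text{const}.
\ee

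\paragraph{Units and constants.}
Except in Section~\ref{sec:sb}, we measure $x$ in units of $\lambda$ and normalize $dy$ to have total mass one. Let
\be
\xi_j=x_j-a_j,\qquad Y_j=(a_j-\tfrac12,a_j+\tfrac12)\times\D
\ee
be the \emph{displacement} and the \emph{cell} of particle $j$. Each cell has volume one. The Gibbs measure, also written $\PP$, has density $p=e^{-H}/Z$ with
\be\label{H}
H(\omega)=\kappa\sum_j\xi_j^2+\sum_{j<k}v(z_j,z_k),
\ee
where $\kappa=\beta q^2\rho\lambda^2/2$ and $v(z,z')=\beta q^2V_2(y,y';\lambda|x-x'|)$. For $s\in\R$ let
\[
G(s)=\beta q^2\max\{1,c(\lambda/4)\}\;g(\lambda\max\{s,0\}).
\]
This function is bounded and non-increasing, and the assumptions give
\begin{gather}
\int_\D v(z,z')\,dy=0,\qquad v(z,z')\ge -G(|x-x'|),\label{lower}\\
|v(z,z')|\le G(|x-x'|)\quad\text{if } |x-x'|\ge\tfrac14.\label{upper}
\end{gather}
The letters $C,c$ denote positive constants, which may change from line to line. They depend only on $\kappa$ and $G$, and never on $n_1,n_2,\theta$ or a particle label.

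\section{Statement of the results}\label{sec:results}

\subsection{Symmetry breaking}\label{sec:sb}

We regard $\mu^\theta_{n_1,n_2}$ as the law of the point process $\sum_j\delta_{z_j}$ in the space $\Omega$ of locally finite counting measures on $\T$, with the vague topology. A \emph{$\theta$-state} is a weak limit of these laws along a sequence with $n_1,n_2\to\infty$.

The shift $T_u\omega$ is the configuration $\omega$ seen from the point $u$ of the axis, so that $(x,y)$ becomes $(x-u,y)$. This is the convention implied by \cite[Section 4.2]{AJJ}. The reflection $\mathcal R$ sends $(x,y)$ to $(-x,y)$.

\begin{theorem}[Aizenman--Jansen--Jung]\label{thm:main}
For every $\beta>0$ and $W>0$ the following hold.
\begin{enumerate}
\item For each $\theta\in[0,1)$, every sequence of measures $\mu^\theta_{n_1,n_2}$ with $n_1,n_2\to\infty$ has a subsequence converging weakly to a probability measure on $\Omega$.
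\item If $\theta\ne\theta'$, every $\theta$-state is singular with respect to every $\theta'$-state.
\item There is a measurable function $\Phi$ on $\Omega$ such that, for every $\theta$ and every $\theta$-state,
\be\label{phase}
\Phi(\omega)=e^{2\pi i\theta}\quad\text{almost surely}.
\ee
Moreover, for all $\omega\in\Omega$ and $u\in\R$,
\be\label{cov}
\Phi(T_u\omega)=e^{2\pi iu/\lambda}\,\Phi(\omega),\qquad \Phi(\mathcal R\omega)=\overline{\Phi(\omega)}.
\ee
\end{enumerate}
\end{theorem}

Comparing \eqref{phase} with \eqref{cov} gives at once:

\begin{corollary}[Symmetry breaking]
A $\theta$-state can be invariant under $T_u$ only if $u\in\lambda\Z$, and under $\mathcal R$ only if $\theta\in\{0,\frac12\}$.
\end{corollary}

\subsection{Bounds on the displacements}

The theorem rests on two finite-volume estimates. The first says that each particle stays near its site.

\begin{theorem}[Tightness]\label{thm:tight}
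Uniformly in $n_1,n_2$ and $\theta$,
\be\label{M}
M:=\max_{j\in J}\ \E\,e^{\kappa\xi_j^2/4}\le C .
\ee
\end{theorem}

The second says that the particles of a long block are not displaced collectively.

\begin{theorem}[Vanishing of block averages]\label{thm:avg}
For each $0<\delta\le\frac14$ there is $C_\delta<\infty$ such that, for all $n_1,n_2,\theta$ and every set $I\subset J$ of $n$ consecutive labels,
\be\label{avg}
\PP\Big(\Big|\sum_{j\in I}\xi_j\Big|>\delta n\Big)\le C_\delta\,e^{-c\delta^2n}.
\ee
\end{theorem}

\section{Basic properties of the displacements}\label{sec:basic}

We measure the disorder around particle $j$ by
\be
D_j=\max_{k\in J}\big(|\xi_k|-\tfrac12|k-j|\big)\ \ge\ |\xi_j| .
\ee
Since $a_k-a_j=k-j$, the triangle inequality gives
\be\label{dist}
|x_k-a_j|\ge\tfrac12|k-j|-D_j,\qquad |x_k-x_j|\ge\tfrac12|k-j|-2D_j .
\ee
These bounds will be inserted in the following sums. For $s\ge0$,
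\be\label{sums}
\sum_{d\ge1}G(\tfrac d2-s)\le C(1+s),\qquad \sum_{d\ge1}d\,G(\tfrac d2-s)\le C(1+s)^2 .
\ee
Indeed, $G(\frac d2-s)$ is at most $G(0)$ for $d\le4s$ and at most $G(\frac d4)$ for $d>4s$, and $\sum_d d\,G(\frac d4)<\infty$.

The label $k$ attaining the maximum in $D_j$ has $|\xi_k|=D_j+\frac12|k-j|$, and hence $D_j^2\le\xi_k^2-\frac14(k-j)^2$. With $M$ as defined in \eqref{M}, it follows that
\be\label{DM}
\E\,e^{\kappa D_j^2/4}\le\sum_{k\in J}e^{-\kappa(k-j)^2/16}\,\E\,e^{\kappa\xi_k^2/4}\le CM .
\ee
In particular, Theorem~\ref{thm:tight} implies
\be\label{tail}
\PP(D_j>t)\le Ce^{-\kappa t^2/4}\qquad(t\ge0).
\ee

\section{Conditional proof of Theorem~\ref{thm:main}}\label{sec:cond}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorems~\ref{thm:tight} and~\ref{thm:avg}]\mbox{}

\medskip\noindent\textbf{Existence of limits.}
Fix $\theta$ and a sequence with $n_1,n_2\to\infty$. Set $z_k=(a_k,y_*)$ for $k\notin J$, with a fixed $y_*\in\D$. The labelled configurations then become random elements of the product space $\T^\Z$. The sets
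\[
\mathcal K_t=\big\{(z_k)_{k\in\Z}:\ |x_k-a_k|\le t+\tfrac12|k|\ \text{ for all }k\big\}
\]
are compact. By \eqref{tail} with $j=0$, they have probability at least $1-Ce^{-\kappa t^2/4}$. By Prokhorov's theorem, the laws converge along a subsequence to a probability measure $\nu$ on $\T^\Z$. Lower bounds on the probabilities of closed sets pass to weak limits. Hence $\nu(\mathcal K_t)\ge1-Ce^{-\kappa t^2/4}$, and $(x_k)$ is $\nu$-a.s.\ non-decreasing. In particular $\sum_k\delta_{z_k}$ is $\nu$-a.s.\ locally finite. Call its law $\mu$.

Point processes converge weakly to $\mu$ if and only if their Laplace functionals $\E\exp(-\int f\,d\omega)$ converge to that of $\mu$ for all continuous, compactly supported $f\ge0$ \cite[Chapter 4]{Kal}. Given such an $f$ and $t>0$, choose $m$ so that on $\mathcal K_t$ we have $f(z_k)=0$ for all $|k|>m$. Once $n_1,n_2>m$, the Laplace functional is within $Ce^{-\kappa t^2/4}$ of the expectation of
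\[
\exp\Big(-\sum_{|k|\le m}f(z_k)\Big),
\]
and the same is true under $\nu$. This function is bounded and continuous on $\T^\Z$. Passing to the limit along the subsequence, and then letting $t\to\infty$, gives $\mu^\theta_{n_1,n_2}\to\mu$. This proves part~1.

Applied to a sequence that already converges, the argument also shows that \emph{every} $\theta$-state is obtained from some such $\nu$ by forgetting the labels.

\medskip\noindent\textbf{Definition of the phase.}
Say that $\omega\in\Omega$ has \emph{offset} $s\in\R$ if the $x$-coordinates of its points, counted with multiplicity, can be listed as a non-decreasing sequence $(x_k)_{k\in\Z}$ with
\be\label{offset}
\lim_{n\to\infty}\frac1n\sum_{k=1}^{n}(x_k-k)\ =\ \lim_{n\to\infty}\frac1n\sum_{k=-n}^{-1}(x_k-k)\ =\ s .
\ee
Any other non-decreasing listing has the form $(x_{k+m})_{k\in\Z}$ with $m\in\Z$, and for it both limits equal $s+m$. So $s$ is determined modulo $1$ by the unlabelled configuration, and we may define
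\be
\Phi(\omega)=\begin{cases}-e^{-2\pi is}&\text{if $\omega$ has offset $s$,}\\ 0&\text{if $\omega$ has no offset.}\end{cases}
\ee
This function is measurable, because \eqref{offset} can be tested on the listing with $x_0\le0<x_1$. If $\omega$ has offset $s$, the listings $(x_k-u)$ and $(-x_{-k})$ show that $T_u\omega$ has offset $s-u$ and $\mathcal R\omega$ has offset $-s$. Since $T_u^{-1}=T_{-u}$ and $\mathcal R^{-1}=\mathcal R$, having no offset is preserved as well. This proves \eqref{cov}.

\medskip\noindent\textbf{The value of the phase; mutual singularity.}
The event in \eqref{avg} is open in $\T^\Z$, so the bound also holds under $\nu$. Apply it to $I=\{1,\dots,n\}$ and $I=\{-n,\dots,-1\}$, with $\delta=\frac14,\frac15,\dots$. By the Borel--Cantelli lemma, the averages of $\xi_k$ over both blocks tend to zero $\nu$-a.s. Since $x_k-k=\xi_k+\frac12-\theta$, the configuration almost surely has offset $\frac12-\theta$, which is \eqref{phase}.

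Thus part~3 holds. Part~2 follows because the sets $\{\Phi=e^{2\pi i\theta}\}$, $\theta\in[0,1)$, are disjoint.
\end{proof}

\section{The tightness bound}\label{sec:tight}

\subsection{Returning one particle to its cell}

\begin{lemma}\label{lem:one}
There is a constant $A>0$, depending only on $\kappa$ and $G$, such that for all $j\in J$
\be
\E\exp\big(\tfrac12\kappa\xi_j^2-AD_j\big)\le C .
\ee
\end{lemma}

\begin{proof}
Let $\Omega_{N-1}$ be the space of ordered $(N-1)$-point configurations in the same region. Given $\omega\in\Omega_N$, let $\eta\in\Omega_{N-1}$ be $\omega$ with $z_j$ deleted. For $w\in Y_j$, let $\eta\cup w\in\Omega_N$ be the result of inserting $w$ and relabelling from left to right. It is defined for almost every $w$.

\medskip\noindent\textbf{Energy estimate.}
Among all labellings of $N$ given points, the increasing one minimizes $\sum_k(x_k-a_k)^2$. Indeed, if $k<l$ and $x_k>x_l$, exchanging the two labels lowers the sum by $2(l-k)(x_k-x_l)$. The pair term in \eqref{H} does not depend on the labelling. So we obtain an upper bound on $H(\eta\cup w)$ by giving $w$ the label $j$ and letting all other particles keep their old labels:
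\be\label{move}
H(\eta\cup w)\le H(\omega)-\kappa\xi_j^2+\frac\kappa4-\sum_{k\ne j}v(z_j,z_k)+\sum_{k\ne j}v(w,z_k).
\ee
By \eqref{lower}, \eqref{dist} and \eqref{sums},
\[
-\sum_{k\ne j}v(z_j,z_k)\le2\sum_{d\ge1}G(\tfrac d2-2D_j)\le C(1+D_j).
\]
By \eqref{lower}, the last sum in \eqref{move} has mean zero when $w$ is uniform in $Y_j$. Jensen's inequality therefore gives
\be\label{jensen}
p(\omega)\,e^{\kappa\xi_j^2}\le e^{C(1+D_j)}\int_{Y_j}p(\eta\cup w)\,dw .
\ee

\medskip\noindent\textbf{Counting preimages.}
Let $m(\eta)$ be the number of points of $\eta$ in $Y_j$, and put
\[
h(\eta)=\frac1{1+m(\eta)}\int_{Y_j}p(\eta\cup w)\,dw .
\]
The map $(\eta,w)\mapsto\eta\cup w$ from $\Omega_{N-1}\times Y_j$ to $\Omega_N$ is piecewise a permutation of coordinates. A configuration with $b\ge1$ points in $Y_j$ has exactly $b$ preimages, and each of them has $1+m(\eta)=b$. Hence
\be\label{mass}
\int_{\Omega_{N-1}}h(\eta)\,d\eta=\PP(Y_j\text{ is occupied})\le1 .
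\ee

By \eqref{dist}, $z_k\in Y_j$ forces $|k-j|\le2D_j+1$, so $1+m(\eta)\le4D_j+3$. Absorbing this factor in the exponential in \eqref{jensen}, we find for a suitable $A$ that
\[
p(\omega)\,e^{\kappa\xi_j^2/2-AD_j}\le C\,h(\eta)\,e^{-\kappa(x_j-a_j)^2/2}.
\]
Integrate over $\Omega_N$, with $d\omega=d\eta\,dz_j$. On the right, drop the constraint on the rank of $z_j$ and let it range over all of $\T$. By \eqref{mass}, the result is at most $C\sqrt{2\pi/\kappa}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

Use in turn the Cauchy--Schwarz inequality, Lemma~\ref{lem:one} together with $AD_j\le A^2/\kappa+\kappa D_j^2/4$, and \eqref{DM}:
\[
\big(\E\,e^{\kappa\xi_j^2/4}\big)^2\ \le\ \E\,e^{\kappa\xi_j^2/2-AD_j}\;\E\,e^{AD_j}\ \le\ C\,\E\,e^{\kappa D_j^2/4}\ \le\ CM .
\]
Taking the maximum over $j$ gives $M^2\le CM$. As $|\xi_j|\le N$, the number $M$ is finite, and so $M\le C$. \qed

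\section{Convergence of the block averages}\label{sec:avg}

If a long block has a non-zero mean displacement, sliding it back gains an energy proportional to its length. We cut the block at two gaps, so that the slide preserves the order and avoids the singularity of $v$.

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $I=\{j_1,\dots,j_2\}$, and let $t$ be an integer with $1\le t<n/8$, to be chosen below. By \eqref{tail}, the event
\[
E=\{D_j\le t\text{ for all }j\in I\}
\]
satisfies $\PP(E^c)\le Cne^{-\kappa t^2/4}$.

\medskip\noindent\textbf{Finding two gaps.}
On $E$ we have $|\xi_j|\le t$ for $j\in I$. Hence the first $4t$ spacings in $I$ add up to at least $2t$, and so do the last $4t$. There are therefore labels $l,r$ with $j_1<l\le j_1+4t\le j_2-4t\le r<j_2$ and
\be\label{gaps}
x_l-x_{l-1}\ge\tfrac12,\qquad x_{r+1}-x_r\ge\tfrac12 .
\ee
For fixed $l,r$ in these ranges and $\sigma=\pm1$, let $F$ be the part of $E$ on which \eqref{gaps} holds and $\sigma\sum_{j\in I}\xi_j>\delta n$. These $32t^2$ events cover the intersection of $E$ with the event in \eqref{avg}.

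\medskip\noindent\textbf{Sliding the block.}
Fix one such $F$, and let $B=\{l,\dots,r\}$. Let $\tau$ replace $x_j$ by $x_j-\sigma\delta$ for $j\in B$, leaving all other coordinates unchanged. It is a translation, so it preserves Lebesgue measure. By \eqref{gaps} and $\delta\le\frac14$, it maps $F$ into $\Omega_N$.

Since $|I\setminus B|\le8t$, on $F$ we have $\sigma\sum_{j\in B}\xi_j\ge\delta n-8t^2$. The quadratic part of $H$ thus changes by
\[
\kappa\Big(\delta^2|B|-2\delta\sigma\sum_{j\in B}\xi_j\Big)\le-\kappa\delta^2n+4\kappa t^2 .
\]
The only pair terms that change are those with $j\in B$ and $k\notin B$. At most $2d$ of them have $|k-j|=d$. By \eqref{gaps} and \eqref{dist}, the axial distance of such a pair is at least $\max\{\frac14,\frac d2-3t\}$, both before and after the slide. By \eqref{upper} and \eqref{sums}, the pair energy changes by at most
\[
4\sum_{d\ge1}d\,G(\tfrac d2-3t)\le Ct^2 .
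\]
Altogether $H(\tau\omega)\le H(\omega)-\kappa\delta^2n+C_1t^2$ on $F$, with $C_1=C_1(\kappa,G)$. It follows that
\[
\PP(F)\le e^{-\kappa\delta^2n+C_1t^2}\,\PP(\tau F)\le e^{-\kappa\delta^2n+C_1t^2}.
\]

\medskip\noindent\textbf{Choice of $t$.}
We have shown that
\[
\PP\Big(\Big|\sum_{j\in I}\xi_j\Big|>\delta n\Big)\le Cne^{-\kappa t^2/4}+32t^2e^{-\kappa\delta^2n+C_1t^2}.
\]
Take $t=\lfloor\delta\sqrt{\kappa n/(2C_1)}\rfloor$. For $n$ above a threshold depending only on $\delta,\kappa,G$, we have $1\le t<n/8$ and $\frac18\kappa\delta^2n\le C_1t^2\le\frac12\kappa\delta^2n$. This gives \eqref{avg} for such $n$. The remaining $n$ are covered by enlarging $C_\delta$.
\end{proof}

\section{Discussion}\label{sec:disc}

\begin{enumerate}
\item The Gaussian bound on charge fluctuations in \cite[Theorem 3.3]{AJJ} follows from Theorem~\ref{thm:tight}. For $x\in[L_1,L_2]$ let $K(x)=x-L_1-|\{j:x_j\le x\}|$, and let $\gamma\ge\frac12$. If $K(x)>\gamma$, a particle whose site is nearest to $x-\gamma$ has $x_j>x$. If $K(x)<-\gamma$, a particle whose site is nearest to $x+\gamma$ has $x_j\le x$. In both cases $|\xi_j|\ge\gamma-\frac12$, so
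\[
\PP(|K(x)|>\gamma)\le2M\,e^{-\kappa(\gamma-1/2)^2/4}.
\]

\item Theorem~\ref{thm:avg} takes the place of the other auxiliary bound of \cite{AJJ}, which concerns spatial averages of $K$ and allows every $\delta>0$. We have not reproved that bound in its original form, as Theorem~\ref{thm:main} does not require it.

\item The proof of Theorem~\ref{thm:tight}, and hence of the existence of limits, uses only \eqref{lower} and $\int_0^\infty g<\infty$. The upper bound on $V_2$ and the first moment of $g$ are needed only in Section~\ref{sec:avg}.

\item The argument does not address the conjecture of \cite{AJJ} that there is exactly one $\theta$-state for each $\theta$. Nor does it show that the symmetry breaking is always visible in the one-particle density.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AGL} M. Aizenman, S. Goldstein and J. L. Lebowitz, Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems, \emph{J. Stat. Phys.} \textbf{103} (2001), 601--618.

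\bibitem{AJJ} M. Aizenman, S. Jansen and P. Jung, Symmetry breaking in quasi-1D Coulomb systems, \emph{Ann. Henri Poincar\'e} \textbf{11} (2010), 1453--1485. Section and theorem numbers refer to arXiv:1008.3678.

\bibitem{AM} M. Aizenman and P. A. Martin, Structure of Gibbs states of one dimensional Coulomb systems, \emph{Comm. Math. Phys.} \textbf{78} (1980), 99--116.

\bibitem{B} R. J. Baxter, Statistical mechanics of a one-dimensional Coulomb system with a uniform charge background, \emph{Proc. Cambridge Philos. Soc.} \textbf{59} (1963), 779--787.

\bibitem{BHK} J. Bellissard and R. H{\o}egh-Krohn, Compactness and the maximal Gibbs state for random Gibbs fields on a lattice, \emph{Comm. Math. Phys.} \textbf{84} (1982), 297--327.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, Some inequalities for Gaussian measures and the long-range order of the one-dimensional plasma, in \emph{Functional Integration and its Applications} (A. M. Arthurs, ed.), Clarendon Press, 1975.

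\bibitem{CFS} Ph. Choquard, P. J. Forrester and E. R. Smith, The two-dimensional one-component plasma at $\Gamma=2$: the semiperiodic strip, \emph{J. Stat. Phys.} \textbf{33} (1983), 13--22.

\bibitem{JJ} S. Jansen and P. Jung, Wigner crystallization in the quantum 1D jellium at all densities, \emph{Comm. Math. Phys.} \textbf{331} (2014); arXiv:1306.6906.

\bibitem{JLS} S. Jansen, E. H. Lieb and R. Seiler, Symmetry breaking in Laughlin's state on a cylinder, \emph{Comm. Math. Phys.} \textbf{285} (2009), 503--535.

\bibitem{Kal} O. Kallenberg, \emph{Random Measures, Theory and Applications}, Springer, 2017.

\bibitem{KPR} Yu. G. Kondratiev, T. Pasurek and M. R\"ockner, Gibbs measures of continuous systems: an analytic approach, \emph{Rev. Math. Phys.} \textbf{24} (2012).

\bibitem{K} H. Kunz, The one-dimensional classical electron gas, \emph{Ann. Phys.} \textbf{85} (1974), 303--335.

\bibitem{SWK} L. \v{S}amaj, J. Wagner and P. Kalinay, Translation symmetry breaking in the one-component plasma on the cylinder, \emph{J. Stat. Phys.} \textbf{117} (2004); arXiv:cond-mat/0407346.

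\bibitem{SW} S. Schraven and S. Warzel, Fractional quantum Hall states: infinite matrix product representation and its implications, arXiv:2601.12165 (2026).

\bibitem{T} E. Thoma, Overcrowding and separation estimates for the Coulomb gas, \emph{Comm. Pure Appl. Math.} \textbf{77} (2024); arXiv:2210.05902.

\end{thebibliography}

\end{document}
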